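\documentclass[a4paper,10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb,amsmath,amsfonts,amsthm,hyperref}

\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{thm}{Theorem}

\newcommand{\Ql}{\bar{\mathbb Q}_\ell}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\EE}{\mathcal E}
\newcommand{\FF}{\mathcal F}
\newcommand{\GGG}{\mathcal G}
\newcommand{\HH}{\mathcal H}
\newcommand{\KK}{\mathcal K}
\newcommand{\LL}{\mathcal L}
\newcommand{\MM}{\mathcal M}
\newcommand{\NN}{\mathcal N}
\newcommand{\OO}{\mathcal O}
\newcommand{\UU}{\mathcal U}
\newcommand{\XX}{\mathcal X}
\newcommand{\R}{\mathrm R}
\newcommand{\HHH}{\mathrm H}
\newcommand{\AAA}{\mathbb A}
\newcommand{\Gm}{{\mathbb G}_m}
\newcommand{\FT}{\mathrm{FT}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sw}{Swan}
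\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}

\title{Local multiplicative convolution of $\ell$-adic sheaves\\ by good reduction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Rojas-Le\'on's two formulas for the local
multiplicative convolution of $\ell$-adic sheaves on $\Gm$. The fibre that
computes the convolution near infinity has a model, given by one equation, on
which the sheaf has good reduction. Both formulas are read off from the special
fibre, with no computation of vanishing cycles.
\end{abstract}

\section{Introduction}

Laumon's local Fourier transforms \cite{Lau} recover the ramification of the
Fourier transform of an $\ell$-adic sheaf from the ramification of the sheaf.
On representations induced from Artin--Schreier characters they are given by a
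Legendre transformation, as was shown by Fu \cite{Fu} and by Abbes and Saito
\cite{AS}. For convolution on the torus, the corresponding local functors were
introduced by Katz \cite[Chapter 6]{Ka88} and Rojas-Le\'on \cite{RL13}, and
Rojas-Le\'on computed them on the same class of representations in \cite{RL18}.

The proof in \cite{RL18}, the only one we know of, follows Fu's method. The
sheaf is pushed forward along its phase function, and the vanishing cycles of
the result are studied by means of the local acyclicity of the Fourier kernel, a
henselian Morse lemma, base change for vanishing cycles and the local Fourier
transform of a Kummer sheaf. The rank formulas for the local convolutions and a
descent argument finish the computation, which is made once for each of the two
basic functors. In this article we treat both functors at once, using only
standard facts about the cohomology of curves. The one cohomology group on which
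an action has to be computed is the line $\HHH^1_c(\AAA^1,\LL_\psi(u^2))$.

We keep the notation of \cite{RL18}. Thus $p$ is an odd prime,
$k=\overline{\mathbb F}_p$, and sheaves have coefficients in $\Ql$ with
$\ell\neq p$. A sheaf $\cA$ on $\Gm$ over $k$ gives representations
$\cA_0,\cA_\infty$ of the inertia groups $I_0,I_\infty$, whose totally wild
parts are written $\cA_0^w,\cA_\infty^w$. The pull-back of $\cA$ by a function
$h$ is $\cA(h)$. The $r$-th power map is $[r]$, the inversion is $\iota$, and
the multiplication is $\mu$, so that convolution is
$K\ast L=\R\mu_!(K\boxtimes L)$. For $r$ prime to $p$, the functor $[r]_\ast$
acts on representations of $I_\infty$ as induction from the subgroup of index
$r$. We write $\LL_\psi$ for the Artin--Schreier sheaf, $\LL_\chi$ for the
Kummer sheaf of a multiplicative character $\chi$ of a finite subfield of $k$,
and $\rho$ for the quadratic character. Finally
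$\KK_{\chi,n}=\LL_\chi\otimes\UU_n$, where $\UU_n$ is the tame smooth sheaf on
$\Gm$ whose monodromy is one unipotent Jordan block of size $n$.

The objects to be convolved are
$$
\FF=[a]_\ast(\LL_\psi(f)\otimes\KK_{\chi,n}),\qquad
\GGG=[b]_\ast(\LL_\psi(g)\otimes\KK_{\xi,m}),
$$
regarded as sheaves on $\Gm$ or as representations of $I_\infty$. Here $f,g$ are
polynomials over $k$ of degrees $d,e$ with leading coefficients $f_d,g_e$, and
$a,b,d,e$ are positive and prime to $p$. As in \cite{RL18} we take
$\gcd(a,b)=1$; a common factor can be taken out, because direct image by a power
map respects convolution. Put $c=\gcd(d,e)$, $d=cd'$, $e=ce'$ and $N=de/c$.

Fix a sign $\eps=\pm1$, and suppose that $r=bd'+\eps ae'$ is positive and prime
to $p$. Set
$$
H(z,t)=t^{-N}\left(f(t^{e'}z^{\eps b})+g(t^{d'}z^{-a})\right)\in k[t^{-1}][z^{\pm1}].
$$
Modulo $t^{-1}$ this is $\tilde H(z)=f_dz^{\eps bd}+g_ez^{-ae}$, and
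\begin{equation}\label{crit}
z\tilde H'(z)=z^{-ae}\left(\eps bdf_dz^{\eps cr}-aeg_e\right).
\end{equation}
So the zeros of $\tilde H'$ in $k^\times$ are simple, and they are
$\alpha_i=\alpha_0\zeta^i$ for $0\leq i<cr$, where $\zeta$ has order $cr$. Let
$z_i\in k[[t^{-1}]]^\times$ be the zero of $\partial_zH$ lifting $\alpha_i$, and
let $h_i=t^NH(z_i,t)$. The two formulas are as follows.

\begin{thm}[{\cite[Theorem 1]{RL18}}]\label{t1}
If $p$ divides none of $a,b,d,e,bd+ae$, and the $h_i$ are formed with $\eps=1$,
then
$$
LC_{(\infty,\infty)}^{\infty}(\FF,\GGG)\cong [bd'+ae']_\ast
\left(\bigoplus_{i=0}^{c-1}\LL_\psi(h_i)\otimes\LL_{\rho^{de}}\otimes
\LL_{\chi^{e'}\xi^{d'}}\otimes\UU_n\otimes\UU_m\right).
$$
\end{thm}

\begin{thm}[{\cite[Theorem 2]{RL18}}]\label{t2}
If $bd>ae$, if $p$ divides none of $a,b,d,e,bd-ae$, and the $h_i$ are formed
with $\eps=-1$, then
$$
LC_{(0,\infty)}^{\infty}(\iota^\ast\FF,\GGG)\cong [bd'-ae']_\ast
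\left(\bigoplus_{i=0}^{c-1}\LL_\psi(h_i)\otimes\LL_{\rho^{de}}\otimes
\LL_{\chi^{e'}\xi^{d'}}\otimes\UU_n\otimes\UU_m\right).
$$
\end{thm}

Of the functors $LC$ we use only the property for which they were constructed
(\cite[Theorem 9]{RL13}, Theorem 4.1 in the arXiv version): if $\cA,\cB$ are
smooth on $\Gm$ and $\cB$ is tame at $0$, then
\begin{equation}\label{LC}
\left(\R^1\mu_!(\cA\boxtimes\cB)\right)^w_\infty\cong
LC_{(\infty,\infty)}^\infty(\cA^w_\infty,\cB^w_\infty)\oplus
LC_{(0,\infty)}^\infty(\cA^w_0,\cB^w_\infty).
\end{equation}

The proof rests on the curve $z\,\partial_zH=t^{-N/2}u$. Its generic fibre is
the torus whose cohomology is the convolution, and its special fibre has one
affine line for each critical point $\alpha_i$. The sheaf extends smoothly to
this curve and all of $I_\infty$ acts on it. The cohomology of the special fibre
is the right hand side of the theorems, induction included. It injects into the
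cohomology of the generic fibre because specialization preserves cup products,
and a Swan conductor count shows that it is the whole wild part.

Several ingredients come from earlier work. The coordinates $(z,t)$ are those of
\cite{RL18}, and the plan of finding a subrepresentation and then counting is
common to \cite{Fu,AS,RL18}. The idea of magnifying a neighbourhood of a critical
point until only a quadratic Artin--Schreier sheaf remains is that of Abbes and
Saito \cite{AS}, who apply it to the Fourier transform through nearby cycles on
a blow-up and conclude with a rank formula. Injecting the cohomology of a
reduction into that of a generic fibre is also a familiar step in work on
Lubin--Tate spaces \cite{IT,Mi}. For $\eps=1$ the Swan conductor of the
convolution is given in \cite[Theorem 5.1]{Ka88}. What we add is the single
equivariant model over an algebraically closed field, which makes nearby cycles
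and descent unnecessary, and the use of the Swan conductor in place of the rank.

\medskip
Besides the K\"unneth formula, we need the following standard facts. For the
first three see \cite[Chapters 1 and 2]{Ka88}.
\begin{enumerate}
\item[(A)] The Swan conductor is additive, and vanishes only on tame
representations. If $h$ has a pole of order $s$ prime to $p$ and $T$ is tame,
then $\LL_\psi(h)\otimes T$ is totally wild with Swan conductor $s\dim T$. For
$r$ prime to $p$, $[r]_\ast$ preserves total wildness and Swan conductors.

\item[(B)] Let $\cA$ be a smooth sheaf on a smooth connected affine curve $C$
over $k$. If $\cA$ is totally wild at some point at infinity, then
$\HHH^j_c(C,\cA)=0$ for $j\neq1$. If it is so at every point at infinity, then
$\HHH^1_c(C,\cA)\cong\HHH^1(C,\cA)$; by Poincar\'e duality, cup product then
pairs $\HHH^1_c(C,\cA)$ perfectly with $\HHH^1_c(C,\cA^\vee)$.

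\item[(C)] (Grothendieck--Ogg--Shafarevich.) A constructible sheaf $\cA$ on
$\Gm$ without punctual sections satisfies
$\Sw\cA_0+\Sw\cA_\infty\leq-\chi_c(\Gm,\cA)$, with equality if it is smooth. For
a polynomial $q$ of degree prime to $p$,
$\dim\HHH^1_c(\AAA^1,\LL_\psi(q))=\deg q-1$.

\item[(D)] Let $\pi$ be a smooth affine relative curve over an affine
$k$-scheme, and $\Lambda$ a finite ring of $\ell$-power order. Then $\R\pi_!$
with coefficients in $\Lambda$, its cup products and the trace
$\R^2\pi_!\Lambda\to\Lambda(-1)$ commute with every base change
\cite[XVII 5.2, XVIII 2.9]{SGA4}.

\item[(E)] If $U$ is a non-empty open subset of a normal integral scheme $Y$,
then $\pi_1(U)\to\pi_1(Y)$ is surjective \cite{St}. So restriction of smooth
sheaves from $Y$ to $U$ is fully faithful.
\end{enumerate}

Section 2 contains the proof of both theorems. Section 3 records the formulas
for the local Fourier transform that they contain.

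\section{The local convolutions $LC_{(\infty,\infty)}^{\infty}$ and
$LC_{(0,\infty)}^{\infty}$}

On $\Gm\times\Gm$, with coordinates $x,y$, put
$$
\sigma=x^{\eps a}y^b,\qquad \varphi=f(x)+g(y),\qquad
\MM=\LL_\psi(\varphi)\otimes\KK_{\chi,n}(x)\otimes\KK_{\xi,m}(y),
$$
and let $\HH=\R^1\sigma_!\MM$. Since $\sigma=\mu\circ([\eps a]\times[b])$, we
have $\HH=\R^1\mu_!(\FF\boxtimes\GGG)$ if $\eps=1$ and
$\HH=\R^1\mu_!(\iota^\ast\FF\boxtimes\GGG)$ if $\eps=-1$. Both $\FF$ and $\GGG$
are tame at $0$ and totally wild at $\infty$. So by (\ref{LC}) the left hand
side of either theorem is $\HH^w_\infty$. The right hand side is
$$
W=[r]_\ast\bigoplus_{i=0}^{c-1}W_i,\qquad
W_i=\LL_\psi(h_i)\otimes\LL_{\rho^{N}}\otimes\LL_{\chi^{e'}\xi^{d'}}
\otimes\UU_n\otimes\UU_m,
$$
because $N=\mathrm{lcm}(d,e)$ has the parity of $de$.

\begin{proposition}\label{p1}
The representation $W$ of $I_\infty$ embeds in $\HH_\infty$.
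\end{proposition}

We first construct the model. Write the coordinate on the target of $\sigma$ as
$t^r$. Let $\Omega$ be an algebraic closure of $k((t^{-1}))$ and $\OO$ its
valuation ring. This ring is strictly henselian with residue field $k$, and
$S=\Spec\OO$ has two points. We have $I_\infty=\Aut(\Omega/k((t^{-r})))$, and
$[r]_\ast$ is induction from the subgroup $J$ that fixes $t$.

Let $X$ be the curve $x^{\eps a}y^b=t^r$ in the torus over $\Omega$. The group
$I_\infty$ acts on the pair $(X,\MM)$ through $\Omega$, fixing $x$ and $y$, and
$\HH_\infty=\HHH^1_c(X,\MM)$ by proper base change. As $\gcd(a,b)=1$, the
formulas
\begin{equation}\label{param}
x=t^{e'}z^{\eps b},\qquad y=t^{d'}z^{-a}
\end{equation}
identify $X$ with $\Spec\Omega[z^{\pm1}]$ and make $z$ a Laurent monomial in
$x,y,t$. Hence $\gamma(z)=\nu(\gamma)z$ for a homomorphism $\nu$ from
$I_\infty/J$ to the group $\langle\zeta^c\rangle$ of $r$-th roots of unity. An
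element that fixes $z$ fixes $t^{e'}$ and $t^{d'}$, and therefore $t$. So $\nu$
is injective, and by counting it is an isomorphism
\begin{equation}\label{nu}
\nu:I_\infty/J\xrightarrow{\ \sim\ }\langle\zeta^c\rangle.
\end{equation}

Choose $t^{1/2}\in\Omega$ and put $\lambda=t^{-N/2}$, so that
$\varphi=\lambda^{-2}H$ on $X$. The model is
$$
\pi:\XX=\Spec\OO[z^{\pm1},u]/(z\,\partial_zH-\lambda u)\longrightarrow S.
$$
Its generic fibre is $X$. Its special fibre $D$ is the disjoint union of the
$cr$ affine lines $D_i=\{z=\alpha_i\}$, each with coordinate $u$. The
$u$-derivative of the equation is invertible on $X$, and the $z$-derivative is
invertible on $D$ because the $\alpha_i$ are simple zeros. So $\pi$ is smooth.
It follows that $\XX$ is normal and that its ring is the subring
$\OO[z^{\pm1},u]$ of $\Omega[z^{\pm1}]$. There
$$
u=\lambda\,z\,\partial_z\varphi=\lambda\left(\eps b\,xf'(x)-a\,yg'(y)\right),
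$$
so $\gamma\in I_\infty$ multiplies $u$ by the root of unity
$\gamma(\lambda)/\lambda$. Thus the action of $I_\infty$ extends to $\XX$. An
element $\gamma\in J$ preserves each $D_i$ and acts on it by
$u\mapsto\rho(\gamma)^Nu$, where $\rho(\gamma)=\gamma(t^{1/2})/t^{1/2}$.

We will twice use the following remark. If $w,w'$ are units on a $k$-scheme and
$w'$ has a compatible system of roots of all orders prime to $p$, then
\begin{equation}\label{kummer}
\KK_{\chi,n}(w'w)\cong\KK_{\chi,n}(w).
\end{equation}
Indeed, multiplication by these roots identifies the towers of Kummer torsors
that define the two sheaves.

\begin{lemma}\label{l1}
The sheaf $\MM$ on $X$ extends to a smooth $I_\infty$-equivariant sheaf $\NN$ on
$\XX$. The restriction of $\NN$ to $D_i$ is a direct sum of copies of
$\EE_i=\LL_\psi(\kappa_iu^2)$ for some $\kappa_i\in k^\times$.
\end{lemma}

\begin{proof}
Since $z_i$ is a critical point of $H$, there are $P_i,Q_i\in\OO[z^{\pm1}]$ with
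$$
H(z,t)-H(z_i,t)=(z-z_i)^2P_i,\qquad z\,\partial_zH=(z-z_i)Q_i.
$$
On $D_i$ they take the non-zero constant values $\tilde H''(\alpha_i)/2$ and
$\alpha_i\tilde H''(\alpha_i)$, while $Q_i$ vanishes on the other lines. So the
open set $U_i\subset\XX$ where $Q_i$ is invertible meets $D$ exactly in $D_i$.
On $U_i\cap X$ we have $z-z_i=\lambda u/Q_i$, and therefore
$$
\varphi=h_i+u^2P_i/Q_i^2 .
$$
Now $h_i$ and $t$ are constants in the algebraically closed field $\Omega$. So
$\LL_\psi(h_i)$ is trivial on $X$, and (\ref{kummer}) removes the powers of $t$
in (\ref{param}). Hence on $U_i\cap X$ the sheaf $\MM$ is isomorphic to
$$
\LL_\psi(u^2P_i/Q_i^2)\otimes\KK_{\chi,n}(z^{\eps b})\otimes\KK_{\xi,m}(z^{-a}).
$$
This sheaf is smooth on all of $U_i$, and it has the required form on $D_i$,
where $z$ is constant. As $U_i\cap U_j\subset X$ for $i\neq j$, these sheaves
glue with $\MM$ to a smooth sheaf $\NN$ on $\XX$. By (E), the isomorphisms
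$\gamma^\ast\MM\cong\MM$ extend uniquely to $\NN$, and by uniqueness the
extensions are compatible with composition.
\end{proof}

\begin{proof}[Proof of Proposition \ref{p1}]
We show that $\HHH^1_c(D,\NN)$ embeds in $\HH_\infty$, and then that it is $W$.
Cohomology sheaves on $S$ are understood as projective systems: we fix a lattice
in $\MM$ on $\Gm\times\Gm$, which extends to $\NN$ by (E), apply (D) to its
reductions modulo the powers of $\ell$, and pass to the limit on the two fibres.

\emph{The embedding.} Since $S$ is strictly local, the stalk of a sheaf at its
closed point is its group of global sections. Applied to $\R^1\pi_!\NN$, this
gives the specialization map
$$
\mathrm{sp}:\HHH^1_c(D,\NN)\longrightarrow\HHH^1_c(X,\MM)=\HH_\infty,
$$
which is $I_\infty$-equivariant by functoriality. There is a similar map for
$\NN^\vee$. Cup product and trace define a morphism
$$
\R^1\pi_!\NN\otimes\R^1\pi_!\NN^\vee\longrightarrow\Ql(-1)
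$$
to a constant sheaf on $S$, so
$\langle\mathrm{sp}\,v,\mathrm{sp}\,v'\rangle=\langle v,v'\rangle$. The pairing
on $D$ is perfect, by Lemma \ref{l1} and (B). Therefore $\mathrm{sp}$ is
injective.

\emph{The special fibre.} By (\ref{nu}), the group $I_\infty$ permutes the lines
$D_i$ with stabilizer $J$, and $D_0,\dots,D_{c-1}$ represent the orbits. Thus
$$
\HHH^1_c(D,\NN)\cong\Ind_J^{I_\infty}\bigoplus_{i=0}^{c-1}\HHH^1_c(D_i,\NN),
$$
and it remains to identify $\HHH^1_c(D_i,\NN)$ with $W_i$.

The sheaf $\EE_i$ is a pull-back by $u\mapsto u^2$. This makes it equivariant
for $u\mapsto\pm u$, and so for $J$, with trivial action on its stalk at $u=0$.
By (C), the space $\HHH^1_c(D_i,\EE_i)$ is a line, and its subspace
$\HHH^1_c(\AAA^1,\LL_\psi(\kappa_iw))$ of invariants under $u\mapsto-u$ (where
$w=u^2$) is zero. So $J$ acts on this line by $\rho^N$. By Lemma \ref{l1},
evaluation is a $J$-equivariant isomorphism $\EE_i\otimes V_i\cong\NN|_{D_i}$,
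where $V_i=\Hom(\EE_i,\NN|_{D_i})$. Hence
$$
\HHH^1_c(D_i,\NN)\cong\LL_{\rho^N}\otimes V_i,
$$
and $V_i$ is isomorphic to the stalk of $\NN$ at the point $u=0$ of $D_i$.

The $J$-equivariant section $(z,u)=(z_i,0)$ of $\pi$ passes through that point.
Since $\NN$ is smooth, specialization along this section identifies $V_i$ with
the stalk of $\MM$ at the $k((t^{-1}))$-rational point $z=z_i$. That is,
\begin{align*}
V_i&\cong\LL_\psi(h_i)\otimes\KK_{\chi,n}(t^{e'}z_i^{\eps b})
      \otimes\KK_{\xi,m}(t^{d'}z_i^{-a})\\
   &\cong\LL_\psi(h_i)\otimes\LL_{\chi^{e'}\xi^{d'}}\otimes\UU_n\otimes\UU_m .
\end{align*}
In the second line, (\ref{kummer}) removes the powers of
$z_i\in k[[t^{-1}]]^\times$, which have the necessary roots by Hensel's lemma,
and we use that a positive power of a unipotent Jordan block over $\Ql$ is
conjugate to that block. So $\HHH^1_c(D_i,\NN)\cong W_i$.
\end{proof}

\begin{lemma}\label{l2}
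$\Sw\HH_\infty\leq mnde$.
\end{lemma}

\begin{proof}
Every closed fibre of $\sigma$ is parametrized by (\ref{param}) for some value
of $t$ in $k^\times$. On it, $\varphi$ has a pole of order $bd$ at
$z^\eps=\infty$; for $\eps=-1$ this uses $bd>ae$. By (A) and (B),
$\R^j\sigma_!\MM=0$ for $j\neq1$, and so
$$
\HHH^j_c(\Gm,\HH)\cong\HHH^{j+1}_c(\Gm\times\Gm,\MM).
$$
By (B) and (C), the compactly supported cohomologies of
$\LL_\psi(f)\otimes\KK_{\chi,n}$ and $\LL_\psi(g)\otimes\KK_{\xi,m}$ on $\Gm$
lie in degree $1$ and have dimensions $nd$ and $me$. By the K\"unneth formula,
$\HHH^j_c(\Gm,\HH)$ then has dimension $mnde$ for $j=1$ and vanishes otherwise.
The vanishing for $j=0$ says that $\HH$ has no punctual sections, so (C) gives
the bound.
\end{proof}

\begin{proof}[Proof of Theorems \ref{t1} and \ref{t2}]
By (\ref{crit}), $\tilde H(\alpha_i)=cr\,g_e\alpha_i^{-ae}/(bd)\neq0$. So $h_i$
has a pole of order exactly $N$, which is prime to $p$. By (A), $W$ is totally
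wild and $\Sw W=c\cdot mnN=mnde$. Proposition \ref{p1} and Lemma \ref{l2} show
that $\HH_\infty/W$ has Swan conductor $0$, so it is tame. Hence
$W\cong\HH_\infty^w$.
\end{proof}

\section{Local Fourier transform}

As was observed in \cite[Section 4]{RL18}, the case $\GGG=\LL_\psi$ computes
local Fourier transforms. For a smooth sheaf $\cA$ on $\Gm$, the Fourier
transform of the extension by zero of $\cA[1]$ restricts on $\Gm$ to
$\iota^\ast\cA[1]\ast\LL_\psi[1]$ \cite[8.1.12]{Ka90}. By stationary phase
\cite[2.3.3.1, 2.4.3]{Lau}, the wild part of its monodromy at infinity is
$\FT_{(0,\infty)}\cA_0^w\oplus\FT_{(\infty,\infty)}\cA^w_\infty$. Taking
$\cA=\iota^\ast\FF$ and $\cA=\FF$ and comparing with (\ref{LC}), we get
$$
\FT_{(0,\infty)}\iota^\ast\FF\cong LC_{(\infty,\infty)}^\infty(\FF,\LL_\psi),
\qquad
\FT_{(\infty,\infty)}\FF\cong LC_{(0,\infty)}^\infty(\iota^\ast\FF,\LL_\psi).
$$
So Section 2 also proves the following formulas of \cite{Fu,AS}, in the form
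given in \cite{RL18}, which allows $d>p$.

\begin{corollary}
Let $\FF=[a]_\ast(\LL_\psi(f)\otimes\KK_{\chi,n})$ with $\deg f=d$, and let
$\eps=\pm1$. Assume that $a$, $d$ and $d+\eps a$ are positive and prime to $p$.
Choose $z\in k[[t^{-1}]]^\times$ with $t^{1-d}z^{a+\eps}f'(tz^\eps)=\eps a$, and
put $h=f(tz^\eps)+t^dz^{-a}$. Then
$$
[d+\eps a]_\ast\left(\LL_\psi(h)\otimes\KK_{\chi,n}\otimes\LL_{\rho^d}\right)\cong
\begin{cases}
\FT_{(0,\infty)}\iota^\ast\FF&\text{if }\eps=1,\\
\FT_{(\infty,\infty)}\FF&\text{if }\eps=-1.
\end{cases}
$$
\end{corollary}

\begin{proof}
In Theorems \ref{t1} and \ref{t2} take $g(y)=y$, $b=m=1$ and $\xi$ trivial, so
that $c=1$. The equation for $z$ is $\partial_zH=0$, and we number the critical
points so that $z_0=z$.
\end{proof}

\begin{thebibliography}{SGA4}

\bibitem[AS]{AS} A.~Abbes and T.~Saito, \emph{Local Fourier transform and
epsilon factors}, Compos. Math. \textbf{146} (2010), 1507--1551;
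arXiv:0809.0180.

\bibitem[Fu]{Fu} L.~Fu, \emph{Calculation of $\ell$-adic local Fourier
transformations}, Manuscripta Math. \textbf{133} (2010), 409--464;
arXiv:math/0702436.

\bibitem[IT]{IT} N.~Imai and T.~Tsushima, \emph{Affinoids in the Lubin--Tate
perfectoid space and simple supercuspidal representations I: tame case},
arXiv:1308.1276.

\bibitem[Ka88]{Ka88} N.~M.~Katz, \emph{Gauss sums, Kloosterman sums, and
monodromy groups}, Ann. of Math. Stud. 116, Princeton University Press, 1988.

\bibitem[Ka90]{Ka90} N.~M.~Katz, \emph{Exponential sums and differential
equations}, Ann. of Math. Stud. 124, Princeton University Press, 1990.

\bibitem[Lau]{Lau} G.~Laumon, \emph{Transformation de Fourier, constantes
d'\'equations fonctionnelles et conjecture de Weil}, Publ. Math. IH\'ES
\textbf{65} (1987), 131--210.

\bibitem[Mi]{Mi} Y.~Mieda, \emph{Geometric approach to the explicit local
Langlands correspondence}, arXiv:1605.00511.

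\bibitem[RL13]{RL13} A.~Rojas-Le\'on, \emph{Local convolution of $\ell$-adic
sheaves on the torus}, Math. Z. \textbf{274} (2013), 1211--1230;
arXiv:1106.1398.

\bibitem[RL18]{RL18} A.~Rojas-Le\'on, \emph{Explicit local multiplicative
convolution of $\ell$-adic sheaves}, Rev. Mat. Iberoam. \textbf{34} (2018),
1373--1386. We refer to the version arXiv:1605.08421.

\bibitem[SGA4]{SGA4} M.~Artin, A.~Grothendieck and J.-L.~Verdier,
\emph{Th\'eorie des topos et cohomologie \'etale des sch\'emas}, Tome 3,
Lecture Notes in Math. 305, Springer, 1973.

\bibitem[St]{St} \emph{The Stacks project}, chapter ``Fundamental Groups of
Schemes'', section ``Fundamental groups of normal schemes''.

\end{thebibliography}

\end{document}
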